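# Splitting Affine Sessions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affine sessions, introduced by Mostrous and Vasconcelos, let a process abandon a protocol and let its partner recover. The soundness of their type system rests on a Subject Reduction theorem, originally proved by cutting and regrafting typing derivations. We give a simpler proof of the same theorem for the full calculus. A derivation is replaced by one interface per parallel component, together with an untyped condition on sets of names. A reduction then changes at most two interfaces. Eight of the ten reduction rules leave the sets of names unchanged, and the other two are handled by one combinatorial lemma, proved without induction.

## 1. Introduction

A session is a conversation between the two ends of a channel, and a session type [7] is its script. In $(\nu ab)(\bar ac.P\mid b(x).Q)$, the end $a$ sends $c$ and the end $b$ receives it. In the affine sessions of Mostrous and Vasconcelos [10], the receiver may instead be a *cancellation* $b↯$. The process $(\nu ab)(\bar ac.P\mid b↯)$ reduces to $(\nu ab)(P\mid c↯\mid b↯)$, so the sender continues and the undelivered name is cancelled in turn.

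Their main soundness result [10, Theorem 5.1] says that $\Gamma\vdash P$ and $P\to Q$ imply $\Gamma\vdash Q$. The difficulty is that a typing derivation introduces channels one at a time, each joining two separately typed processes. The two halves of a redex may lie far apart in this tree, and the reduct may need a different tree.

### From Derivations to Splits

The proof in [10, Appendix A] works on the tree. It develops derivations with holes, conditions for filling them, and a compatibility result for the interfaces of subderivations. It then proves subject reduction for isolated redexes and puts the pieces back together, in one way for linear channels and in another for shared ones.

We keep only one consequence of the tree: every nonempty set of channels can be *split* at one of its members. This is enough to rebuild a derivation, and it does not fix the order in which channels are introduced. No holes or grafting are needed. Communication and service invocation become instances of one operation, in which the sole holder of an end passes names to a holder of the opposite end. The proof covers all ten reduction rules, treats structural congruence explicitly, and assumes no result from [10] or elsewhere.

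Section 2 illustrates the idea. Sections 3 and 4 recall the calculus and its typing, and define splits. Section 5 proves the theorem, and Section 6 discusses earlier work. The appendix proves two routine syntactic lemmas.

## 2. Splits by Example

Two clients share a proxy, which forwards their requests to a server:

$$
\begin{aligned}
\mathsf{Client}_1&=\mathsf{req}\,\bar ac.\mathbf 0 &\qquad \mathsf{Proxy}&=\mathsf{acc}\,b(x).\mathsf{req}\,\bar dx.\mathbf 0\\
\mathsf{Client}_2&=\bar f\triangleleft l.\mathsf{req}\,\bar ag.\mathbf 0 & \mathsf{Server}&=\mathsf{acc}\,e(y).y↯
\end{aligned}
$$

The following process is typable, and its bracketing displays a derivation:

$$(\nu ab)\big((\nu cf)(\mathsf{Client}_1\mid\mathsf{Client}_2)\mid(\nu de)(\mathsf{Proxy}\mid\mathsf{Server})\big).$$

When the proxy answers the first client, that client becomes $\mathsf{req}\,\bar dc.\mathbf 0$. The name $d$ has left its scope, and $ab$ can no longer be the last channel introduced. The construction for shared redexes in [10] keeps $ab$ last, so it needs a further rearrangement here.

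We record only the bound names in the interfaces of the four components:

$$\{a,c\},\qquad\{a,f\},\qquad\{b,d\},\qquad\{e\}.$$

The set $\{a,c,f\}$ is a split: it separates the ends of exactly one channel and divides no component. The reduction adds $d$ to the first set. Afterwards $\{e\}$ splits the three channels, $\{b\}$ splits the remaining two, and $\{c\}$ splits the last. These splits describe the new derivation.

## 3. The Process Calculus

The calculus is that of [10].

### Syntax

Index sets $I$ are finite, nonempty and totally ordered. Prefixes and processes are

$$
\begin{aligned}
\rho&::=a(x).P\ \big|\ \bar ac.P\ \big|\ a\triangleright\{l_i.P_i\}_{i\in I}\ \big|\ \bar a\triangleleft l_k.P\ \big|\ \mathsf{req}\,\bar ac.P\\
P&::=\rho\ \big|\ \mathsf{acc}\,a(x).P\ \big|\ \mathbf 0\ \big|\ (P\mid P)\ \big|\ (\nu ab)P\ \big|\ a↯\ \big|\ \mathsf{do}\ \rho\ \mathsf{catch}\ P.
\end{aligned}
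$$

Inputs and accepts bind $x$, and $(\nu ab)$ binds $a$ and $b$. Bound names are kept distinct from each other and from all other names under discussion, including those in interfaces.

We write $H[\rho]$ for either $\rho$ or $\mathsf{do}\ \rho\ \mathsf{catch}\ P$. The *atoms* are the processes $H[\rho]$, $\mathsf{acc}\,a(x).P$ and $a↯$. The first two kinds are *guarded*. The *subject* of an atom is the name written $a$ in the grammar.

### Structural Congruence

The congruence $\equiv$ is generated by $\alpha$-conversion, the commutative monoid laws for $\mid$ and $\mathbf 0$, scope extrusion, exchange of restrictions, and

$$
\begin{gathered}
(\nu ab)P\equiv(\nu ba)P\qquad a↯\mid a↯\equiv a↯\\
(\nu ab)\mathbf 0\equiv\mathbf 0\qquad(\nu ab)a↯\equiv\mathbf 0\qquad(\nu ab)(a↯\mid b↯)\equiv\mathbf 0.
\end{gathered}
$$

A *net* is a process $(\nu N)(P_1\mid\dots\mid P_n)$ with $n\ge0$. Here $N$ is a finite set of *channels*, that is, disjoint unordered pairs $ab$ of names. We write $\mathrm{ends}(N)$ for the set of these names.

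The *normal form* $\mathrm{nf}(P)$ is the net of atoms obtained as follows. Extrude all restrictions that are not inside atoms, and delete the components $\mathbf 0$ and the repeated copies of cancellations. Call a channel *garbage* if neither of its ends is free in a guarded atom. Delete each garbage channel together with the cancellations of its ends.

**Lemma 3.1 (Normal Forms).** *We have $P\equiv\mathrm{nf}(P)$. If $P\equiv Q$, then $\mathrm{nf}(P)$ and $\mathrm{nf}(Q)$ agree up to $\alpha$-conversion, order, and congruence of the immediate subprocesses of guarded atoms. In particular, congruent prefixes have the same subject.*

The proof is in Appendix A.

### Reduction

Up to $\equiv$, each reduction rule of [10] has the form

$$(\nu ab)(\alpha\mid\beta\mid R)\to(\nu ab)(\alpha'\mid\beta'\mid R),$$

with the entries below. The process $R$ is present only in R-Ses, C-Acc, C-Req and C-Cat.

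| Rule | $\alpha$ | $\beta$ | $\alpha'$ | $\beta'$ |
|---|---|---|---|---|
| R-Com | $H_1[\bar ac.A]$ | $H_2[b(x).B]$ | $A$ | $B\{c/x\}$ |
| R-Bra $(k\in I)$ | $H_1[\bar a\triangleleft l_k.A]$ | $H_2[b\triangleright\{l_i.B_i\}_{i\in I}]$ | $A$ | $B_k$ |
| R-Ses | $H[\mathsf{req}\,\bar ac.A]$ | $\mathsf{acc}\,b(x).B$ | $A\mid B\{c/x\}$ | $\beta$ |
| C-Acc | $\mathsf{acc}\,a(x).A$ | $b↯$ | $\alpha$ | $\mathbf 0$ |
| C-Req | $\mathsf{req}\,\bar ac.A$ | $b↯$ | $A\mid c↯$ | $b↯$ |
| C-Out | $\bar ac.A$ | $b↯$ | $A\mid c↯$ | $b↯$ |
| C-Inp | $a(x).A$ | $b↯$ | $(\nu xy)(A\mid y↯)$ | $b↯$ |
| C-Sel | $\bar a\triangleleft l_k.A$ | $b↯$ | $A$ | $b↯$ |
| C-Bra | $a\triangleright\{l_i.A_i\}_{i\in I}$ | $b↯$ | $A_{\max I}$ | $b↯$ |
| C-Cat | $\mathsf{do}\ \rho\ \mathsf{catch}\ A$, subject $a$ | $b↯$ | $A$ | $b↯$ |

Reduction is the closure of these rules under parallel composition, restriction and $\equiv$.

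## 4. Typing processes and nets

### Types and duality

Types are given by

$$T,U,V::=\mathsf{end}\ \big|\ {!U.V}\ \big|\ {?U.V}\ \big|\ \oplus\{l_i:T_i\}_{i\in I}\ \big|\ \&\{l_i:T_i\}_{i\in I}\ \big|\ \mathsf{req}\,U\ \big|\ \mathsf{acc}\,U.$$

Duality is the involution with

$$\overline{\mathsf{end}}=\mathsf{end},\quad\overline{!U.V}={?U.\overline V},\quad\overline{\oplus\{l_i:T_i\}}=\&\{l_i:\overline{T_i}\},\quad\overline{\mathsf{req}\,U}=\mathsf{acc}\,U.$$

### Interfaces

An *interface* is a finite map from names to types. The union $\Gamma,\Delta$ is defined when every common name has the same request type in both. An interface is *disposable* if each of its types is a request type or $\mathsf{end}$.

In [10], interfaces are lists in which request entries may be repeated. Contraction and weakening make the number of repetitions irrelevant, so maps give the same judgements without a contraction rule.

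### Typing rules

Each form of atom has one rule. In Acc, all types in $\Gamma$ must be request types. In Catch, $a$ is the subject of $\rho$.

$$
\frac{\Gamma,a:V\vdash P}{\Gamma,a:{!U.V},c:U\vdash\bar ac.P}\,\textsf{Out}
\qquad
\frac{\Gamma,x:U,a:V\vdash P}{\Gamma,a:{?U.V}\vdash a(x).P}\,\textsf{In}
$$

$$
\frac{\Gamma,a:T_k\vdash P\quad k\in I}{\Gamma,a:\oplus\{l_i:T_i\}_{i\in I}\vdash\bar a\triangleleft l_k.P}\,\textsf{Sel}
\qquad
\frac{\Gamma,a:T_i\vdash P_i\quad(\text{all }i\in I)}{\Gamma,a:\&\{l_i:T_i\}_{i\in I}\vdash a\triangleright\{l_i.P_i\}_{i\in I}}\,\textsf{Bra}
$$

$$
\frac{\Gamma\vdash P}{\Gamma,a:\mathsf{req}\,U,c:U\vdash\mathsf{req}\,\bar ac.P}\,\textsf{Req}
\qquad
\frac{\Gamma,x:U\vdash P}{\Gamma,a:\mathsf{acc}\,U\vdash\mathsf{acc}\,a(x).P}\,\textsf{Acc}
$$

$$
\frac{\Gamma,a:T\vdash\rho\qquad\Gamma\vdash P}{\Gamma,a:T\vdash\mathsf{do}\ \rho\ \mathsf{catch}\ P}\,\textsf{Catch}
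\qquad
\frac{}{a:T\vdash a↯}\,\textsf{Cancel}
$$

A judgement is *direct* if it has a derivation ending in one of these eight rules. The remaining rules are

$$
\frac{}{\emptyset\vdash\mathbf 0}\,\textsf{Nil}
\qquad
\frac{\Gamma\vdash P\quad\Delta\text{ disposable}}{\Gamma,\Delta\vdash P}\,\textsf{Weak}
$$

$$
\frac{\Gamma_1,a:T\vdash P_1\quad\Gamma_2,b:\overline T\vdash P_2}{\Gamma_1,\Gamma_2\vdash(\nu ab)(P_1\mid P_2)}\,\textsf{Res}
\qquad
\frac{\Gamma\vdash P\quad P\equiv Q}{\Gamma\vdash Q}\,\textsf{Cong}
$$

Rule Cong expresses the convention of [10] that typing is taken modulo $\equiv$. There is a derived rule Mix: from $\Gamma_1\vdash P_1$ and $\Gamma_2\vdash P_2$, infer $\Gamma_1,\Gamma_2\vdash P_1\mid P_2$. To obtain it, weaken each premise by a fresh name of type $\mathsf{end}$, then apply Res and Cong.

**Lemma 4.1 (Names).**

1. *If $\Gamma\vdash P$, the free names of $P$ lie in $\operatorname{dom}\Gamma$.*
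2. *A name not free in $P$ may be erased from $\Gamma$ in $\Gamma\vdash P$. This preserves directness.*
3. *If $\Gamma,x:U\vdash P$, where $x\notin\operatorname{dom}\Gamma$, and $\Gamma,c:U$ is defined, then $\Gamma,c:U\vdash P\{c/x\}$.*

The proof is in Appendix A.

### Splits and certificates

**Definition 4.2 (Split).** Let $D_1,\dots,D_n$ be sets of names and $S$ a set of channels. A *split* of $S$ is a set $X\subseteq\mathrm{ends}(S)$ such that:

- exactly one channel of $S$ is *separated*, meaning that it has one end in $X$ and the other outside;
- each set $D_i\cap\mathrm{ends}(S)$ is contained in $X$ or disjoint from $X$.

The family $(D_i)$ is *acyclic over* $N$ if every nonempty $S\subseteq N$ has a split.

The complement of a split in $\mathrm{ends}(S)$ is a split. Acyclicity is preserved when we shrink or delete sets $D_i$, or delete channels from $N$.

**Definition 4.3 (Certificate).** A *$\Gamma$-certificate* for a net $(\nu N)(P_1\mid\dots\mid P_n)$ is a list of interfaces $\Delta_0,\dots,\Delta_n$ such that:

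- **(C1)** $\Delta_0$ is disposable, and $\Delta_i\vdash P_i$ for $i\ge1$;
- **(C2)** the union of the list is defined and equals $\Gamma,\Theta$, where $\Theta$ has domain $\mathrm{ends}(N)$ and gives dual types to the two ends of each channel;
- **(C3)** the family $\operatorname{dom}\Delta_1,\dots,\operatorname{dom}\Delta_n$ is acyclic over $N$.

The certificate is *direct* if all the judgements in (C1) are direct.

By (C2), a name whose type is not a request type occurs in only one interface of the list.

## 5. Properties

**Theorem 5.1 (Subject Reduction).** *If $\Gamma\vdash P$ and $P\to Q$, then $\Gamma\vdash Q$.*

We use three lemmas. The first two pass between derivations and certificates, and the third moves names across a channel.

**Lemma 5.2 (Assembly).** *If a net $P$ has a $\Gamma$-certificate, then $\Gamma\vdash P$.*

*Proof.* We use induction on $|N|$. If $N$ is empty, apply Nil, Mix and Weak.

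Otherwise take a split $X$ of $N$, separating $ab$ with $a\in X$. Form a left net from the channels inside $X$ and the components whose interfaces meet $X$. Form a right net from the channels outside $X$ and the other components. Give the entries of $\Delta_0$ with names in $X$ to the left, and the rest to the right.

Since $X$ is a split, the ends in $X$ occur only in left interfaces, and the other ends only in right interfaces. Both families inherit acyclicity. The two nets therefore have certificates for $\Gamma_1,a:T$ and for $\Gamma_2,b:\overline T$, where $\Gamma_1,\Gamma_2=\Gamma$ and $T=\Theta(a)$. Apply the induction hypothesis to both, and then Res. By Lemma 4.1(1) and scope extrusion, the resulting process is congruent to $P$. ∎

**Lemma 5.3 (Decomposition).** *If $\Gamma\vdash P$, then $\mathrm{nf}(P)$ has a direct $\Gamma$-certificate.*

*Proof.* We use induction on the derivation. For an atom rule take $\Delta_0=\emptyset$ and $\Delta_1=\Gamma$. For Nil take $\Delta_0=\emptyset$ alone. For Weak enlarge $\Delta_0$. For Cong use Lemma 3.1: replacing immediate subprocesses by congruent ones preserves a direct judgement, by Cong on its premises.

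For Res, take certificates for the two premises, with channel sets $N_1$ and $N_2$. Concatenate them and unite the two interfaces $\Delta_0$. Conditions (C1) and (C2) hold for $N=N_1\cup N_2\cup\{ab\}$. The ends in $E=\mathrm{ends}(N_1)\cup\{a\}$ occur only on the left, and the other ends only on the right. To check (C3), let $S\subseteq N$ be nonempty.

- If $ab\in S$, then $E\cap\mathrm{ends}(S)$ is a split.
- Otherwise some $S\cap N_j$ is nonempty, and its split from the $j$th certificate is also a split of $S$.

It remains to normalise the net. A cancellation occurring on both sides has the same one-entry interface on both, so we delete one copy. Only $ab$ can be garbage. If it is, delete it and its cancellations, and erase $a,b$ from the other interfaces by Lemma 4.1(2). ∎

We note one consequence.

> **(∗)** If $\Delta\vdash H[\rho]$ is direct, then $\Delta\vdash\rho$ is derivable and direct.

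Indeed, when there is a handler, $\Delta\vdash\rho$ is a premise of Catch. Lemma 5.3 gives $\Delta=\Delta_0,\Delta_1$ with $\Delta_1\vdash\rho$ direct. In each of the five prefix rules, Weak lets us add $\Delta_0$ to the premises.

**Lemma 5.4 (Transfer).** *Let $D_1,\dots,D_n$ be acyclic over $N$. Suppose that $ab\in N$, that $a\in D_1$, and that $D_2$ is the only member containing $b$. Then the family remains acyclic when $D_1$ is replaced by $D_1'=D_1\cup(D_2\setminus\{b\})$.*

*Proof.* Let $S\subseteq N$ be nonempty. Take a split $X$ of $S\cup\{ab\}$ for the old family. After complementing if necessary, we have $a\in X$.

If $b\in X$, the separated channel belongs to $S$, and both $D_1\cap\mathrm{ends}(S)$ and $D_2\cap\mathrm{ends}(S)$ lie in $X$. So $X\cap\mathrm{ends}(S)$ splits $S$ for the new family.

If $b\notin X$, the separated channel is $ab$, and $D_2$ is disjoint from $X$. Let $S'$ consist of the channels of $S$ with both ends outside $X$. Then

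$$\mathrm{ends}(S)\subseteq X\cup\{b\}\cup\mathrm{ends}(S').\tag{†}$$

If $S'$ is empty, (†) shows that $D_1$ gains no end of $S$, so any old split of $S$ still works.

Otherwise take an old split $Y$ of $S'$. After complementing in $\mathrm{ends}(S')$ if necessary, $Y$ is disjoint from $D_2$. It is also disjoint from $D_1$, since $D_1\cap\mathrm{ends}(S)\subseteq X$. Hence it is disjoint from $D_1'$.

Now let $D_i$ meet $Y$. It contains an end outside $X$, so it is disjoint from $X$. It does not contain $b$, since $i\ne2$. By (†),

$$D_i\cap\mathrm{ends}(S)=D_i\cap\mathrm{ends}(S')\subseteq Y.$$

Thus $Y$ splits $S$ for the new family. ∎

*Proof of Theorem 5.1.* Unfolding the closure rules for reduction and extruding restrictions gives

$$P\equiv(\nu N)(\alpha\mid\beta\mid R),\qquad Q\equiv(\nu N)(\alpha'\mid\beta'\mid R),$$

where $ab\in N$ and $\alpha,\beta,\alpha',\beta'$ form a row of the reduction table.

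We may assume that the first net is in normal form. To arrange this, flatten $R$ into atoms, remove its repeated cancellations, and delete the garbage channels of the first net. The same changes are valid in the second net, because every free name of $\alpha'\mid\beta'$ is free in $\alpha\mid\beta$. The only repetition left is a possible copy of $\beta=b↯$ in $R$. In C-Acc such a copy gives $Q\equiv P$, and we are done. In the other cancellation rules $\beta'=\beta$, so we delete the copy from both nets.

By Cong and Lemma 5.3, the first net has a direct $\Gamma$-certificate. Let $\Delta_\alpha$ and $\Delta_\beta$ be the interfaces of $\alpha$ and $\beta$, and let $T$ and $\overline T$ be the types of $a$ and $b$. Directness and (∗) give us the premises of the rules for these atoms and their prefixes. We change only $\Delta_\alpha$ and $\Delta_\beta$ to obtain a $\Gamma$-certificate for the second net, treating $\alpha'$ and $\beta'$ as single components. Lemma 5.2 then finishes the proof.

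If $T$ is an input, output, selection or branching type, then $a$ occurs only in $\Delta_\alpha$ and $b$ only in $\Delta_\beta$. In that situation we may give $a,b$ any other pair of dual types without disturbing (C2).

**Case R-Com.** We have

$$\Delta_\alpha=\Phi,a:{!U.V},c:U\qquad\text{and}\qquad\Delta_\beta=\Psi,b:{?U.\overline V}.$$

The name $c$ differs from $a$ and $b$, since neither has a request type. The premises and Lemma 4.1(3) give

$$\Phi,a:V\vdash A\qquad\text{and}\qquad\Psi,b:\overline V,c:U\vdash B\{c/x\}.$$

The union has changed only in the types of $a$ and $b$. The name $c$ has passed from the sole holder of $a$ to the holder of $b$. So (C3) follows from Lemma 5.4, with the ends exchanged, and shrinking.

**Case R-Ses.** We have

$$\Delta_\alpha=\Phi,a:\mathsf{req}\,U,c:U\qquad\text{and}\qquad\Delta_\beta=\Psi,b:\mathsf{acc}\,U,$$

where $\Psi$ contains only request types. The premises are $\Phi\vdash A$ and $\Psi,x:U\vdash B$. Lemma 4.1(3), Mix and Weak give

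$$\Delta_\alpha,\Psi\vdash A\mid B\{c/x\}.$$

Keep $\Delta_\beta$. The union is unchanged, since $\Psi,\Psi=\Psi$. The names in $\Psi$ have been copied from the sole holder of $b$ to a holder of $a$, so Lemma 5.4 gives (C3).

**The other eight rules.** Keep both domains, so that (C3) is unchanged, and give $a,b$ the types $T',\overline{T'}$ below.

| Rule | $T$ | $T'$ | Typing of $\alpha'$ |
|---|---|---|---|
| R-Bra, C-Sel | $\oplus\{l_i:T_i\}_{i\in I}$ | $T_k$ | the premise |
| C-Bra | $\&\{l_i:T_i\}_{i\in I}$ | $T_{\max I}$ | the premise for $\max I$ |
| C-Out | $!U.V$ | $V$ | Mix of the premise and $c:U\vdash c↯$ |
| C-Inp | $?U.V$ | $V$ | Res of the premise and $y:\overline U\vdash y↯$ |
| C-Req | $\mathsf{req}\,U$ | $T$ | Mix of the premise and $c:U\vdash c↯$, then Weak |
| C-Acc | $\mathsf{acc}\,U$ | $T$ | unchanged |
| C-Cat | $\mathsf{req}\,U$ | $T$ | the handler's premise, then Weak |
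| C-Cat | input, output, selection or branching | $\mathsf{end}$ | the handler's premise, then Weak |

In R-Bra, $\beta'$ is typed by the $k$th premise of Bra. In C-Acc it is typed by Nil and Weak, since $\overline T$ is a request type. In the other rules it is typed by Cancel. Finally, $T'$ differs from $T$ only when $T$ is an input, output, selection or branching type, so (C2) holds. ∎

### Progress

The same certificates show that sessions do not deadlock. Call an atom $H[\rho]$ *pending*.

**Corollary 5.5 (Progress).** *Let $\Gamma\vdash P$ with $P$ irreducible. Either $\mathrm{nf}(P)$ consists only of accepts and cancellations, or it has a pending atom with a free subject $a$. In the latter case $(\nu aa')(P\mid a'↯)$ is typable and reduces.*

*Proof.* Take a direct certificate. Suppose that there are pending atoms and that all their subjects are bound. Let $a$ be such a subject, with $ab\in N$. By (∗) and duality, the type of $b$ is neither a request type nor $\mathsf{end}$. So $b$ belongs to the interface of exactly one atom $\beta$.

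If $b$ were the subject of $\beta$, duality would give a redex. The rules without $R$ apply because, in their cases, no other atom contains $a$ or $b$. Thus $b$ is not the subject of any atom. Directly typed accepts and cancellations have only request entries besides their subjects, so $\beta$ is pending.

Passing repeatedly from $a$ to the subject of $\beta$ produces a cycle of distinct channels $a_1b_1,\dots,a_mb_m$, in which $b_i$ and $a_{i+1}$ share an interface, with indices modulo $m$. Membership in a split of these channels would change exactly once around the cycle $a_1,b_1,\dots,a_m,b_m$. This is impossible.

For the last assertion, Cancel and Res give the typing, and the cancellation rule for the pending atom gives the reduction. ∎

### Discussion

The first alternative of Corollary 5.5 allows cancellations, whereas the inactive processes of [10] contain only accepts. The allowance is necessary. The closed process $(\nu ab)(\nu cd)(a↯\mid\mathsf{acc}\,c(x).\mathsf{req}\,\bar bx.\mathbf 0)$ is typable and irreducible, and by Lemma 3.1 its cancellation cannot be removed.

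We do not reprove the diamond property [10, Theorem 5.2], whose statement needs a small adjustment. Because $b↯\equiv b↯\mid b↯$, rule C-Acc reduces $(\nu ab)(\mathsf{acc}\,a(x).\mathbf 0\mid b↯)$ both to itself and to the irreducible process $(\nu ab)\mathsf{acc}\,a(x).\mathbf 0$. One side of the diamond must therefore be allowed to take no step. Neither observation affects Theorem 5.1.

## 6. Related work and future plans

We consider in turn proofs on derivations, graphs of processes, and proof nets.

The calculus, the type system, the derivation of Mix and Theorem 5.1 are due to Mostrous and Vasconcelos [10]. Their appendix also contains free-variable and substitution lemmas, and local typing calculations for representative redexes, of which ours are the counterparts. Their rule Res follows the reading of composition as cut in Caires and Pfenning [1]. Wadler [13] rearranges cuts explicitly, and Lemma 5.4 takes the place of such rearrangements. Fowler et al. [5] develop cancellation for an asynchronous functional language. Our normal forms adapt the standard forms of the $\pi$-calculus [9].

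Combining local typing with a global acyclicity condition is an established idea. Carbone and Debois [2] use session dependency graphs, in a calculus where service names cannot be restricted. Jacobs, Balzer and Krebbers [8] prove preservation and deadlock freedom by local transformations of acyclic connectivity graphs, and theirs is the closest method to ours. Fowler et al. [4] use hypersequents to make typing invariant under structural congruence, and recover tree-shaped terms from process graphs. These invariants require a forest. Here, shared restricted services allow cycles between typable components: the two clients and the proxy of Section 2 form a triangle.

Splits come from the theory of proof nets [3, 6], where Lemma 5.2 would be called sequentialisation. Take the ends as vertices, with one edge for each channel and a further edge between any two ends in a common interface. The channels form a perfect matching, and a split exhibits one of them as a bridge. Decomposition along such bridges is Retoré's characterisation of unique perfect matchings [12], based on a theorem of Kotzig; see Nguyễn [11]. We do not need Kotzig's theorem, because the existence of splits is itself our invariant. Our contribution is to apply this invariant to affine sessions, with a direct transfer argument that covers both delegation and replication.

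A natural next step is to mechanise the proof. Another is to extend it to recursive types, since Definition 4.2 and Lemma 5.4 do not mention types.

## Appendix A. Normal Forms and Names

*Proof of Lemma 3.1.* Each normalisation step is an instance of $\equiv$.

For the second assertion, consider two kinds of step, performed at positions below only restrictions and parallel compositions:

1. applying an axiom of $\equiv$;
2. replacing an immediate subprocess of a guarded atom by a congruent one.

The equivalence generated by these steps is contained in $\equiv$, contains the axioms, and is closed under every constructor. Hence it equals $\equiv$.

After flattening, a step of the first kind affects only bound names, order, repeated cancellations and garbage channels. A step of the second kind alters one guarded atom in the permitted way. It preserves that atom's free names, as every axiom does, so the same channels are garbage.

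The last assertion follows because a prefix is its own normal form. ∎

*Proof of Lemma 4.1.* Part (1) is an induction on the derivation. Each rule records the free names it introduces, and $\equiv$ preserves free names.

For (2), erase the name from every interface in the derivation. It is free in none of the processes there, so each inference remains an instance of the same rule.

For (3), replace $x$ by $c$ throughout the derivation. If $c\notin\operatorname{dom}\Gamma$, this is a renaming. Otherwise $U$ is a request type. Reading a rule upwards never changes the type of a request entry, so $x$ and $c$ have type $U$ wherever they occur. All unions therefore remain defined. Since $\equiv$ is closed under substitution, each inference again remains an instance of the same rule. ∎
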